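\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf A Necessary and Sufficient Condition for the Largest Nearest Neighbor Link\\
to be the Connectivity Threshold in Log-Concave Random Geometric Graphs}

\vspace{0.25in}
{\bf Abstract}

\vspace{0.1in}
\parbox{5in}{Draw $n$ independent points from an arbitrary log-concave density on
$\R^d$, $d\ge2$. Let $L_n$ be the longest edge of their nearest neighbor graph and
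$M_n$ the longest edge of their minimal spanning tree, which is the connectivity
threshold. We determine exactly when $P[M_n=L_n]\to1$. This happens if and only if
$L_n/b_n\to1$ in probability for some constants $b_n$, and if and only if $L_n$ is of
larger order than the spacing between the extreme quantiles of the one-dimensional
marginals. The last condition is an explicit test on the density. When it holds, for
every fixed $k$ the graph becomes $k$-connected, with high probability, as soon as its
minimum degree reaches $k$, and an explicit monotone function of the threshold has a
Gumbel limit. The same conclusions hold for every continuous positive density on every
convex body, in particular on polytopes of any dimension. For densities proportional to
$\exp(-\sum_i|x_i|^{\alpha_i})$, $\alpha_i\ge1$, the identity fails precisely when one,
and only one, of the exponents equals $1$.}

\vspace{0.15in}
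\end{center}

\noindent{\sl AMS subject classifications}: Primary 60D05, 60G70; Secondary 05C80, 52A22.\\
{\sl Keywords:} Random geometric graphs, largest nearest neighbor link, minimal spanning
tree, $k$-connectivity, log-concave measures, Poisson limit.

\section{Introduction and main results}

This paper characterizes the log-concave distributions for which a random geometric
graph becomes connected at the moment it loses its last isolated vertex. We take
independent points $X_1,X_2,\ldots$ with density
\begin{equation}
f(x)=e^{-V(x)},\qquad x\in\R^d,\quad d\ge2,\qquad
V:\R^d\to(-\infty,\infty]\ \mbox{ convex}. \label{dens}
\end{equation}
The support may be bounded or unbounded, and no smoothness or symmetry is assumed.

Put $\cX_n=\{X_1,\ldots,X_n\}$, and let $G(\cX_n,r)$ be the graph joining the pairs of
points at Euclidean distance at most $r$. For fixed $k\ge1$, let $L_{n,k}$ be the least
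$r$ for which this graph has minimum degree at least $k$, and $M_{n,k}$ the least $r$ for
which it is $k$-connected. Then $L_n:=L_{n,1}$ is the largest nearest neighbor link, and
$M_n:=M_{n,1}$ is the longest edge of the minimal spanning tree. Always
$L_{n,k}\le M_{n,k}$. Much of the interest in the local quantity $L_{n,k}$ comes from the
expectation that it equals the global one, that is,
\begin{equation}
P[M_{n,k}=L_{n,k}]\to1\qquad\mbox{as } n\to\infty. \label{ML}
\end{equation}

Penrose (1997, 1999) proved (\ref{ML}) for uniform points in the cube and the torus.
Penrose and Yang (2025) proved it, with limit laws, for continuous positive densities on
compact domains with $C^2$ boundary and on convex polygons. They left polytopes of
dimension $d\ge3$ for future work. For those, Penrose, Yang and Higgs (2024) had obtained
the first order statement $M_{n,k}/L_{n,k}\to1$.

Less is known for unbounded support. Penrose (1998) showed that $L_n$ and $M_n$ have the
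same Gumbel limit for the standard normal law. Hsing and Rootz\'en (2005) extended this
to a class of smooth planar densities, and named higher dimensions as a possible
extension. They also observed that Poisson convergence can be destroyed by mixing in an
essentially one-dimensional component. Gupta and Iyer (2010) treated $L_n$, though not
$M_n$, for the densities proportional to $e^{-\lambda|x|^\alpha}$ in all dimensions, and
showed that $L_n\to0$ exactly when $\alpha>1$. De Kergorlay (2021) found a similar
dichotomy for connectivity under radial densities, without identifying the exact
threshold.

All these results give sufficient conditions, and rest on a detailed description of the
density or of the boundary. Our purpose is to find the exact condition within the class
(\ref{dens}). It turns out that the only obstruction is one-dimensional, and that it can
occur whether or not the support is bounded.

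Let $B(x,r)$ be the closed ball and $I(x,r)=\int_{B(x,r)}f(y)\,dy$. Define
\begin{equation}
p_k(t)=e^{-t}\sum_{j<k}\frac{t^j}{j!},\qquad
\Lambda_{n,k}(r)=n\int p_k(nI(x,r))f(x)\,dx,\qquad \Lambda_n=\Lambda_{n,1}. \label{Lam}
\end{equation}
Thus $\Lambda_{n,k}(r)$ is the mean number of vertices of degree less than $k$ in a
Poisson sample of mean size $n$. It is continuous and nonincreasing in $r$. For $\tau>0$
and large $n$, let $r_{n,k}(\tau)$ be the least solution of $\Lambda_{n,k}(r)=\tau$.
Write $W_{n,k}(r)$ for the number of vertices of degree less than $k$ in $G(\cX_n,r)$.

For a unit vector $v$ and $0<t<1$, define $q_v(t)$ by $P[\ip{X_1}{v}>q_v(t)]=t$, and set
\begin{equation}
s_n=\sup_{|v|=1}\{q_v(1/n)-q_v(2/n)\},\qquad n\ge4. \label{sn}
\end{equation}
This is the scale of the gap between the two outermost points of a projection of $\cX_n$,
in the direction where that gap tends to be largest. Our results are as follows.

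\begin{thm}\label{t1}
For any density of the form (\ref{dens}) the following are equivalent.
\begin{enumerate}
\item[(a)] $P[M_n=L_n]\to1$.
\item[(b)] $M_n/L_n\to1$ in probability.
\item[(c)] $L_n/b_n\to1$ in probability for some constants $b_n>0$.
\item[(d)] $L_n/s_n\to\infty$ in probability.
\item[(e)] $\Lambda_n(Ks_n)\to\infty$ for every fixed $K>0$.
\end{enumerate}
\end{thm}

The restriction $d\ge2$ is needed. For the uniform law on an interval, (c), (d) and (e)
hold while $M_n/L_n\to2$. Condition (e) does not involve $k$, but it governs every $k$.

\begin{thm}\label{t2}
Let $f$ be as in (\ref{dens}) and satisfy (e). Fix $k\ge1$. Then (\ref{ML}) holds, and
$M_{n,k}/r_{n,k}(1)\to1$ in probability. If $r=r(n)$ satisfies
$\Lambda_{n,k}(r)\to\tau\in(0,\infty)$, then $W_{n,k}(r)$ converges in distribution to
the Poisson law with mean $\tau$. Moreover, for every $\beta\in\R$,
\begin{equation}
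P[-\log\Lambda_{n,k}(M_{n,k})\le\beta]\to\exp(-e^{-\beta}). \label{gum}
\end{equation}
\end{thm}

The normalization in (\ref{gum}) cannot in general be replaced by an affine one. Penrose
and Yang (2025) found a non-Gumbel limit for uniform points when $d=k=2$. On bounded
convex domains our proof does not need log-concavity.

\begin{thm}\label{t3}
Let $\Omega\subset\R^d$, $d\ge2$, be any compact convex set with nonempty interior. Let
the density $f$ be continuous and positive on $\Omega$ and zero elsewhere. Then all the
conclusions of Theorem~\ref{t2} hold.
\end{thm}

In particular (\ref{ML}) holds on every convex polytope. The last theorem shows how
(e) is decided in examples.

\begin{thm}\label{t4}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] Condition (e) holds if $f(x)=\phi(\|x\|_\Omega)$, where $\phi$ is
nonincreasing and log-concave and $\|\cdot\|_\Omega$ is the gauge of a convex body
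containing the origin in its interior.
\item[(ii)] If $f(x)$ is proportional to $\exp(-\sum_{i=1}^d|x_i|^{\alpha_i})$ with all
$\alpha_i\ge1$, then (e) fails if and only if exactly one $\alpha_i$ equals $1$.
\item[(iii)] Condition (e) fails for the density $x_1+x_2$ on $[0,1]^2$.
\end{enumerate}
\end{thm}

Part (i) covers every nondegenerate normal law. It also covers the densities of Gupta and
Iyer (2010) with $\alpha\ge1$, so the limit law of $L_n$ for those densities is also that
of $M_n$. By (ii), $e^{-|x_1|-|x_2|}$ and $e^{-x_1^2-x_2^2}$ obey (\ref{ML}) but
$e^{-|x_1|-x_2^2}$ does not. By (iii), positivity cannot be dropped from
Theorem~\ref{t3}. We do not treat $\alpha<1$, nonconvex domains or rates of convergence.

We borrow the device of examining an extreme vertex of a component from Penrose (1998);
see also Theorem 3 of Hsing and Rootz\'en (2005). The separate treatment of tight
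clusters, and the discretization of larger ones, go back to Penrose (1997, 1999, 2003).
Unlike those works, we never evaluate $I(x,r)$ asymptotically. We bound each bad
configuration by the probability that one of its own vertices has low degree, times a
small factor obtained from convexity.

\section{Proofs and supporting results}

The letters $C,c$ denote positive constants that do not depend on $n$ and may change from
line to line. We take $f$ upper semicontinuous and translate so that its maximum is at
the origin. By Pr\'ekopa (1973), a measure $\nu$ with a log-concave density satisfies
\begin{equation}
\nu((1-t)A+tA')\ge\nu(A)^{1-t}\nu(A')^t,\qquad 0<t<1, \label{PL}
\end{equation}
for compact $A,A'$. Conversely, a nonzero Radon measure satisfying (\ref{PL}) is carried
by an affine subspace, and has a log-concave density with respect to Lebesgue measure on
that subspace (Borell (1975)). By (\ref{PL}), $I(x,r)$ is log-concave in $(x,r)$, the
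marginals of $f$ are log-concave, and $y\mapsto q_v(e^{-y})$ is concave. Hence $s_n$,
defined by (\ref{sn}) for real $n\ge4$, is nonincreasing.

Let $r_n=r_{n,1}(1/2)$. We shall show that each statement of Theorem~\ref{t1} is
equivalent to
\begin{equation}
s_n/r_n\to0. \label{star}
\end{equation}
At first we work under a stronger looking assumption. Put
$\gamma_n=\max_{4\le j\le n}(j/n)^{3/4}s_j$. Up to and including
Proposition~\ref{ppois}, $k$ is fixed, $n\to\infty$ through an arbitrary infinite set of
integers, and $r=r(n)$ satisfies
\begin{equation}
\Lambda_{n,k}(r)\le C_0,\qquad \gamma_n/r\to0. \label{H}
\end{equation}
We take $r$ as the unit of length. Let $\nu$ be the mean measure of the rescaled sample
and $g$ its density, so that $\nu(\R^d)=n$. Write
\[
B_x=B(x,1),\quad m(x)=\nu(B_x),\quad D(x,y)=\nu(B_x\triangle B_y),\quad
\psi(x)=m(x)e^{-|x|},\quad p=p_k.
\]
The function $p$ is decreasing, $p(s+t)\le p(s)p(t)$, and $e^{-t}\le p(t)\le Ce^{-t/2}$.
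Thus $\int e^{-m}d\nu\le\int p(m)\,d\nu\le C_0$. The set $\{m=0\}$ is $\nu$-null, and we
ignore it. Since $cI(0,r)\le\min(r,1)^d\le CI(0,r)$ and $I(x,r)\le C\min(r,1)^d$, we have
$m\le Cm(0)$. Hence $ne^{-Cm(0)}\le C_0$, and so
\begin{equation}
m(0)\to\infty. \label{m0}
\end{equation}
If $b$ maximizes $g$ on a convex set $Q$, then $g$ does not decrease along segments of
$Q$ directed towards $b$. Therefore
\begin{equation}
\nu((1-t)A+tb)\ge(1-t)^d\nu(A),\qquad A\subset Q,\quad 0\le t<1. \label{contr}
\end{equation}
This applies in particular with $Q=\R^d$ and $b=0$.

Fix $a\ge2$. Call $x$ {\em flat} if $\nu(B(x,2))\le a\,m(x)$, and {\em steep} otherwise.
Log-concavity in the radius gives, for flat $x$ and $R\ge1$,
\begin{equation}
\nu(B(x,R+1))\le a\,\nu(B(x,R)),\qquad \nu(B(x,R))\le a^Rm(x), \label{flat}
\end{equation}
and for steep $x$ and $0<\rho<\rho'\le1$,
\begin{equation}
\nu(B(x,\rho))\le a^{-(\rho'-\rho)}\nu(B(x,\rho')). \label{steep}
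\end{equation}
The first lemma says that near a steep point the values of $m$ are thinly spread.

\begin{lem}\label{lsteep}
Given $\eta>0$, the following holds once $a$ is large enough in terms of $\eta$ and $d$.
If $x$ is steep and $0\le m_1\le m_2\le100\,m(x)$, then
\begin{equation}
\nu\{w\in B(x,9):m_1\le m(w)\le m_2\}\le\eta(m_2-m_1). \label{shell}
\end{equation}
Consequently, for every $z$,
\begin{equation}
\int_{B(z,3)\cap\{\rm steep\}}p(m/2)\,d\nu\le2k\eta. \label{steepint}
\end{equation}
\end{lem}

\pf Let $b$ maximize $g$ on $B(x,9)$, and put $T_tw=(1-t)w+tb$. As
$T_{17/18}B(x,9)\subset B_b$, (\ref{contr}) gives $m(b)\ge18^{-d}a\,m(x)$. So
$N:=\log(m(b)/(100\,m(x)))$ is large when $a$ is large.

By subdivision and a passage to the limit, it suffices to treat $0<m_1<m_2\le2m_1$. Let
$A$ be the set in (\ref{shell}) and $h=\log(m_2/m_1)$. Suppose $T_tw=T_{t'}w'$ with
$w,w'\in A$ and $0\le t<t'\le1/36$. Then $w=T_\sigma w'$ with
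$\sigma=(t'-t)/(1-t)\ge t'-t$, so
\[ m_2\ge m(w)\ge m(w')^{1-\sigma}m(b)^\sigma\ge m_1e^{\sigma N}. \]
Hence $t'-t\le h/N$. The sets $T_tA$, with $t$ a multiple of $2h/N$ in $[0,1/36]$, are
therefore disjoint. There are at least $N/(72h)$ of them, and each has mass at least
$2^{-d}\nu(A)$. They lie within distance $1/2$ of $A$, so they are covered by a bounded
number of unit balls centered in $A$, each of mass at most $m_2$. Thus
$\nu(A)\le Cm_2h/N\le2C(m_2-m_1)/N$ with $C=C(d)$, which proves (\ref{shell}).

Apply (\ref{shell}) at steep points of $B(z,3)$ whose values of $m$ approach the largest
possible value not exceeding $t$. This shows that the steep points of $B(z,3)$ with
$m\le t$ have mass at most $\eta t$, for all $t\ge0$. Since $p$ decreases and
$\int_0^\infty p(t/2)\,dt=2k$, (\ref{steepint}) follows. \qed

Flat points will be studied through local limits. Call $x$ a {\em $J$-tip} if there is a
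unit vector $v$ such that
\[ m(w)\le m(x)/2\quad\mbox{whenever }|w-x|=J\mbox{ and }|\ip{w-x}{v}|\le4. \]
By log-concavity, a $J$-tip is a $J'$-tip for all $J'>J$. A flat point is {\em
$J$-exceptional} if it is a $J$-tip or $|x|\le J$. Otherwise it is {\em $J$-regular}. A
sequence $x_n$ is {\em regular} if $x_n$ is $J_n$-regular with $J_n\to\infty$, for a
fixed $a$.

\begin{lem}\label{llim}
Let $x_n$ be flat for a fixed $a$, with $|x_n|\to\infty$. Along a subsequence,
$-x_n/|x_n|\to u$, and the measures $\nu_n^*=\nu(x_n+\cdot)/m(x_n)$ converge vaguely to
a measure $\lambda$ with a log-concave density on an affine subspace $F$. The closed
convex cone
\[ \cC=\{v:\lambda(A+tv)\ge\lambda(A)\mbox{ for all compact $A$ and }t\ge0\} \]
contains $u$. Also $m(x_n+w)/m(x_n)\to\ell(w):=\lambda(B_w)$ locally uniformly.

If $x_n$ is regular, then every hyperplane through the origin contains a unit vector of
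$\cC$. In that case $\cC$ contains $\pm e_1$ and $e_2$ for some orthonormal pair
$e_1,e_2$, and $\dim F\ge2$.
\end{lem}

\pf By (\ref{flat}) a vague limit exists along a subsequence, and $\lambda(B_0)\ge1$.
Inequality (\ref{PL}) passes to the limit on slightly enlarging the compact sets, so
Borell's theorem applies. Let $T_{n,t}$ be the homothety with center at the mode and
ratio $1-t/|x_n|$, written in coordinates centered at $x_n$. It converges locally
uniformly to translation by $tu$. By (\ref{contr}) it multiplies mass by at least
$1-o(1)$. Hence $u\in\cC$ and $\dim F\ge1$. Spheres are therefore $\lambda$-null, which
gives the convergence of $m$.

Let $x_n$ be regular and $|v|=1$. There are $w_n$ with $|w_n|=J_n$, $|\ip{w_n}{v}|\le4$
and $\nu_n^*(B_{w_n})>1/2$. Let $v'$ be a limit point of $w_n/J_n$, so that $v'\perp v$.
For $t_n=t/J_n$, (\ref{PL}) gives
\[ \nu_n^*((1-t_n)A+t_nB_{w_n})\ge2^{-t_n}\nu_n^*(A)^{1-t_n}. \]
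Letting $n\to\infty$ shows that $v'\in\cC$. A closed convex cone containing no line meets
some hyperplane only at the origin. So $\cC$ contains a line $\R e_1$, and it also
contains a unit vector $e_2\perp e_1$. \qed

Whenever $\lambda$ or $\nu_n^*$ appears, coordinates are centered at $x_n$; thus
$\ell(0)=1$. A unit vector $v\in\cC$ is parallel to $F$, and the density of $\lambda$ is
nondecreasing in the direction $v$. In particular, the half of any ball that lies in the
direction $v$ from its center carries at least half of its mass. The next lemma is the
only place where the second part of (\ref{H}) is used directly.

\begin{lem}\label{lflat}
Fix $a,J,R$ and $c>0$. Then $\inf\{m(x):x\mbox{ flat}\}\to\infty$, and
\begin{equation}
\int_{\{J\mbox{\scriptsize-exceptional}\}}e^{-cm}\,d\nu\to0,\qquad
\sup_z\int_{B(z,R)\cap\{\rm flat\}}e^{-cm}\,d\nu\to0. \label{flatint}
\end{equation}
\end{lem}

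\pf Let $g_v$ be the density of the projection of $\nu$ on a unit vector $v$. Let
$\kappa_v(t)$ be the smaller of its two tail masses at $t$, and put
$\ep_n=2\gamma_n/r\to0$. We first show that
\begin{equation}
g_v(t)\ge\ep_n^{-1}(\kappa_v(t)/2)^{1/4}\qquad\mbox{whenever }\kappa_v(t)\ge2. \label{marg}
\end{equation}
Put $h=\kappa_v(t)/2\in[1,n/4]$. On each side of $t$, consider the interval on which the
tail mass falls from $2h$ to $h$. It has mass $h$ and length at most
$s_{n/h}/r\le\ep_nh^{3/4}$. So $g_v\ge h^{1/4}/\ep_n$ at some point on each side of $t$,
and log-concavity gives (\ref{marg}).

Now let $x$ be a flat $J$-tip. Replace its direction by a nearest vector $v$ from a fixed
finite $(1/J)$-net of the unit sphere. Log-concavity along rays from $x$ gives
$m(w)\le2^{-|w-x|/J}m(x)$ whenever $|w-x|\ge J$ and $|\ip{w-x}{v}|\le3$. For any Borel
set $E$ we have $\nu(E)\le C\int_{E+B_0}m(w)\,dw$. Use this outside $B(x,J+1)$, and
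(\ref{flat}) inside. We obtain
\begin{equation}
\nu(\Sigma)\le Cm(x),\qquad \Sigma=\{w:|\ip{w-x}{v}|\le2\}. \label{slab}
\end{equation}

Suppose that, along a subsequence, there are flat $x_n$ with $m(x_n)$ bounded. Fix $C_1$
larger than this bound and than $e^5C_0$. Choose $R_n\ge1$ with $\nu(B(x_n,R_n))=C_1$.
Since $\int e^{-m}d\nu\le C_0$, this ball contains a point $y_n$ with $m(y_n)\ge5$. By
(\ref{flat}), $\nu(B(y_n,2))\le a^2C_1$. So the $y_n$ are flat for a larger fixed
parameter, and $|y_n|\to\infty$ by (\ref{m0}) and (\ref{flat}).

For fixed $J$ and large $n$, $y_n$ is not a $J$-tip. Indeed, suppose it is, with $v$ and
$\Sigma$ as in (\ref{slab}). The complement of the interval $\{\kappa_v\ge2\}$ has mass
$4$, so this interval comes within distance $1$ of $\ip{y_n}{v}$. Either it lies in the
projection of $\Sigma$, or it overlaps that projection in length at least $1$. By
(\ref{marg}), $\nu(\Sigma)\ge\min(n-4,1/\ep_n)$, which contradicts (\ref{slab}).

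Hence $y_n$ is regular, and its local limit is invariant under translations along $e_1$.
For each fixed integer $j$, the ball $B(y_n+3je_1,1)$ then has mass at least $5-o(1)$,
and $m\le a^2C_1+o(1)$ on it. These balls are disjoint, so $\int e^{-m}d\nu\to\infty$.
This contradiction proves the first assertion.

Next let $x$ be a flat $J$-tip with $m(x)\le h$, where $h\ge1$. By (\ref{slab}),
$g_v\le Ch$ at some point within distance $2$ of $\ip{x}{v}$. By (\ref{marg}),
$\kappa_v\le Ch^4$ at that point, and hence also at $\ip{x}{v}$. Thus all such $x$ lie in
a bounded number of half-spaces, each of mass at most $Ch^4$. By (\ref{flat}), the flat
points of $B(0,J)$ with $m\le h$ have mass at most $a^{2J}h$. So the $J$-exceptional
points with $m\le h$ have mass at most $Ch^4$. Together with the first assertion, this
gives the first limit in (\ref{flatint}).

Finally, if $h$ is the infimum of $m$ over the flat points of $B(z,R)$, then the second
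integral in (\ref{flatint}) is at most $Che^{-ch}$, and $h\to\infty$ uniformly in $z$. \qed

The next three lemmas are proved by contradiction. If one of them failed for every choice
of its constants, we could pick counterexamples with $n\to\infty$ and $J\to\infty$, and
with the small constants tending to $0$. We then pass to a limit as in Lemma~\ref{llim}.

\begin{lem}\label{leasy}
Fix $a$ and $\ep>0$. There are $J_0$ and $c>0$ such that the following hold for large $n$.
\begin{enumerate}
\item[(i)] If $x$ is flat and $|x|>J_0$, then
$\nu(B_x\cap\{\psi>\psi(x)\})\ge c\,m(x)$ and $\nu(B(x,1+\ep))\ge(1+c)m(x)$.
\item[(ii)] If $x$ is $J_0$-regular, then $\nu(B(x,\rho))\le3\rho^2m(x)$ for
$1/16\le\rho\le1/2$.
\end{enumerate}
\end{lem}

\pf (i) Locally uniformly, $\psi(x_n+w)/\psi(x_n)\to\ell(w)e^{\ip{w}{u}}$. For the first
inequality it is therefore enough to show that
\begin{equation}
\lambda\{w:|w|<1,\ \ell(w)e^{\ip{w}{u}}>1\}>0. \label{ascent}
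\end{equation}
The support $E$ of $\lambda$ is closed and convex, and $E+tu\subset E$ for $t\ge0$. Let
$y$ be its nearest point to $0$. Then $|y|<1$, and $\ip{w-y}{y}\ge0$ for $w\in E$. This
gives $B_0\cap E\subset B_y$, so $\ell(y)\ge1$. It also gives $\ip{u}{y}\ge0$. Hence for
small $t>0$ the point $y+tu\in E$ belongs to the open set in (\ref{ascent}), and
(\ref{ascent}) follows. The ray from $y$ in the direction $u$ lies in $E$ and crosses
$\{1<|w|<1+\ep\}$. This gives the second inequality.

(ii) Consider the linear map that multiplies the $e_1$ and $e_2$ coordinates by $1/\rho$
and fixes the others. It preserves $F$ and has Jacobian $\rho^{-2}$ there. It sends
$B(0,\rho)\cap\{\ip{w}{e_2}\ge0\}$ into $B_0$, moving each point by a vector of $\cC$. So
this half-ball has mass at most $\rho^2$, and $\lambda(B(0,\rho))\le2\rho^2$. \qed

The following lemma takes the place of Lemma~\ref{lsteep} at regular points.

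\begin{lem}\label{lthin}
Fix $a$ and $\eta>0$. There are $J$ and $\delta\in(0,1)$ such that the following holds
for large $n$. If $x$ is $J$-regular and $A$ is a Borel set with $D(w,x)\le\delta m(x)$
for all $w\in A$, then
\[ \nu(A)\le\eta\sup_{w,w'\in A}D(w,w'). \]
\end{lem}

\pf Otherwise there are a regular sequence $x_n$, numbers $0<t_n\to0$ and, in coordinates
centered at $x_n$, sets $A_n\subset B(0,2)$ such that
\[ \nu_n^*(A_n)>\eta t_n,\qquad \nu_n^*(B_w\triangle B_{w'})\le t_n\quad(w,w'\in A_n), \]
and all limit points of the $A_n$ lie in the compact set
$Z=\{w:\lambda(B_w\triangle B_0)=0\}$.

Let $w\in Z$. The sets $B_w\cap F$ and $B_0\cap F$ are balls in $F$ that agree on the
relative interior of the support of $\lambda$. That interior is convex and unbounded, and
it meets the interior of $B_0$. So the two bounding spheres share a relatively open
piece. As $\dim F\ge2$, they coincide:
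\begin{equation}
B_w\cap F=B_0\cap F,\qquad w\in Z. \label{trace}
\end{equation}
In particular $Z\cap F$ has at most one point. The compact set $Z'=Z+[0,1]u$ thus meets
$F$ in at most a segment, and $\lambda(Z')=0$.

Let $H=\{y:\ip{y}{u}\ge0\}$. The functions $\chi_n(w)=\nu_n^*(B_w\cap H)$ are log-concave
by (\ref{PL}), and converge locally uniformly to $\chi(w)=\lambda(B_w\cap H)$. We have
$\chi(0)\ge1/2$. On a line of $F$ parallel to $u$, if the chord of $B_0$ is $[-h,h]$,
then that of $B_u$ is $[1-h,1+h]$. Monotonicity of the density gives
$\chi(u)\ge2\chi(0)$. By (\ref{trace}), $\chi(w)=\chi(0)$ and $\chi(w+u)=\chi(u)$ for
$w\in Z$.

Recall the homotheties $T_{n,t}$ from the proof of Lemma~\ref{llim}. For large $n$ and
all $w\in A_n$ we now have $\chi_n(w)\ge2/5$ and $\chi_n(T_{n,1}w)\ge\frac32\chi_n(w)$.
Since $T_{n,t}w$ is affine in $t$, log-concavity gives
\begin{equation}
\chi_n(T_{n,t}w)\ge(3/2)^t\chi_n(w)\ge\chi_n(w)+t/10,\qquad 0\le t\le1. \label{climb}
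\end{equation}
Suppose $T_{n,t}w=T_{n,t'}w'$ with $w,w'\in A_n$ and $0\le t<t'\le1/2$. Then
$w=T_{n,\sigma}w'$ with $t'-t\le\sigma\le1$. As $|\chi_n(w)-\chi_n(w')|\le t_n$,
(\ref{climb}) forces $t'-t\le10t_n$.

So the sets $T_{n,t}A_n$, with $t$ a multiple of $20t_n$ in $[0,1/2]$, are disjoint.
There are at least $1/(40t_n)$ of them, and each has mass at least $\nu_n^*(A_n)/2$ by
(\ref{contr}). Their total mass is thus at least $\eta/80$. But they eventually lie in
any given neighborhood of $Z'$, so their total mass tends to $0$. \qed

The last geometric lemma deals with clusters whose balls do not nearly coincide. It shows
that such a cluster is surrounded by more mass than one of its own vertices would need in
order to be isolated.

\begin{lem}\label{lgap}
Fix $a$ and $\delta>0$. There are $J,R$ and $h,c>0$ such that the following holds for
large $n$. Let $x$ be $J$-regular, and let $S\ni x$ be a finite set with $G(S,1)$
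connected and $\psi\le\psi(x)$ on $S$. Suppose $D(y,x)>\delta m(x)$ for some $y\in S$.
Then there are $z\in S\cap B(x,R)$ and a union $U\subset B(x,R)$ of closed cubes of the
grid $x+h\mathbb{Z}^d$ such that
\[ U\subset(S+B_0)\setminus S,\qquad \nu(U)\ge m(z)+c\,m(x). \]
\end{lem}

\pf Take counterexamples $(x_n,S_n)$ for $J=R=j$, $h=2^{-j}$, $c=1/j$, with
$j\to\infty$. We may assume that the distance functions of the sets $S_n-x_n$ converge
locally uniformly to that of a closed set $S\ni0$. Then
\begin{equation}
\ell(w)e^{\ip{w}{u}}\le1,\qquad w\in S. \label{below}
\end{equation}
Let $\Gamma=\{w:0<{\rm dist}(w,S)<1\}$. It suffices to find $z\in S$ with
$\lambda(\Gamma)>\ell(z)$. For then some finite union of closed dyadic cubes in $\Gamma$
has an interior of mass greater than $\ell(z)$. This union, together with points of
$S_n-x_n$ converging to $z$, gives a contradiction for large $j$.

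\smallskip\noindent{\em Suppose $S$ is unbounded.} By (\ref{ascent}) and (\ref{below}),
$\lambda(\Gamma)>0$. So we may assume $\inf_S\ell>0$. Then (\ref{below}) shows that $S$ is
bounded above in the direction $u$. If the projection of $S$ on $u^\perp$ is unbounded,
put $v=u$. If not, let $v$ be a unit vector in $\cC\cap u^\perp$. In both cases
$v\in\cC$, the set $S$ is bounded above in the direction $v$, and its projection on
$v^\perp$ is unbounded.

Take $z\in S$ and a line of $F$ parallel to $v$ that meets $B_z$. Measure height from $z$
in the direction $v$, so that the chord of $B_z$ is $[-\rho,\rho]$ with $\rho\le1$. If $S$
has no point of nonnegative height on this line, then $(0,\rho)\subset\Gamma$. Otherwise
$(b,b+1)\subset\Gamma$, where $b\ge0$ is its highest point on the line. Either way, by
monotonicity, $\Gamma$ has at least half the mass of $B_z$ on the line. So $\Gamma$ has
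mass at least $\ell(z)/2$ in the cylinder $B_z+\R v$. Infinitely many of these cylinders
are pairwise disjoint, so $\lambda(\Gamma)=\infty$.

\smallskip\noindent{\em Suppose $S$ is bounded.} As $G(S_n,1)$ is connected, the sets
$S_n-x_n$ are uniformly bounded. Hence $\lambda(B_y\triangle B_0)\ge\delta$ for some
$y\in S$. If $\lambda(S)=0$, then
\[ \lambda(\Gamma)\ge\lambda(B_y\cup B_0)>\min(\ell(y),\ell(0)). \]
If $\lambda(S)>0$, consider the lines of $F$ parallel to $e_1$, along which the density is
constant. On a line missing $S$, the set $\Gamma$ contains the open chord of $B_0$. On a
line meeting $S$, it contains two disjoint unit intervals. Their total length exceeds that
of the chord, unless the line passes through $0$. The lines meeting $S$ carry positive
mass, and a single line carries none because $\dim F\ge2$. Thus
$\lambda(\Gamma)>\ell(0)$. \qed

We turn to the random graph $G=G(\cX_n,r)$, still in rescaled units. Fix a bounded number
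of vertices and a bounded number of disjoint sets $A_i$. By the multinomial formula and
$1-t\le e^{-t}$,
\begin{equation}
P[\mbox{each $A_i$ contains fewer than $k$ of the remaining vertices}]
\le C\prod_ip(\nu(A_i)). \label{void}
\end{equation}
We bound expected numbers of configurations by integrating (\ref{void}) against $\nu$ in
each fixed vertex. Call a vertex {\em low} if its degree is less than $k$. Call a set $S$
of at least two vertices a {\em piece} if it induces a connected subgraph, is disjoint
from $B(0,1/2)$, and has fewer than $k$ neighbors outside itself.

\begin{prop}\label{pmain}
Under (\ref{H}), with probability tending to $1$ there is no piece, and no two low
vertices are within distance $2$ of each other.
\end{prop}

\pf Fix $0<\eta\le1/200$ and take $a$ from Lemma~\ref{lsteep}. Take $J$ and $\delta_0$ from
Lemma~\ref{lthin} applied with $\eta/4$, and put $\delta=\delta_0/5$. Increase $J$ so that
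Lemma~\ref{lgap} holds with this $\delta$. We show that the probability of failure is at
most $C\eta+o(1)$, with $C$ independent of $\eta$.

Define
\[ t_z(w)=\nu(B_w\setminus B_z),\qquad
A_z(t)=\{w\in B(z,6):m(w)\ge m(z),\ t_z(w)\le t\}. \]
Call $(z,y)$ {\em tight} if $y\in A_z(t_z(y))$ and $\nu(A_z(t))\le\eta t$ for all
$0\le t\le t_z(y)$. For each $z$ and $t$, the points $y$ with $(z,y)$ tight and
$t_z(y)\le t$ have mass at most $\eta t$. Therefore
\begin{equation}
\iint_{\rm tight}p(m(z))\,p(t_z(y)/2)\,\nu(dy)\,\nu(dz)\le2k\eta C_0. \label{tight}
\end{equation}
A pair with $m(z)\le m(y)$ is tight in each of the following situations.
\begin{enumerate}
\item[(T1)] Some steep $x$ has $z,y\in B(x,3)$ and $m(y)\le e^3m(x)$.
\item[(T2)] Some $J$-regular $x$ has $D(z,x)\le\delta m(x)$ and $D(y,x)\le\delta m(x)$.
\end{enumerate}
For (T1), note that $A_z(t)\subset B(x,9)\cap\{m(z)\le m\le m(z)+t\}$ and
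$m(z)+t_z(y)\le2e^3m(x)$, and apply (\ref{shell}). For (T2), we have $|z-y|\le4$ and
$t_z(y)\le2\delta m(x)$. Every $w\in A_z(t)$ satisfies $D(w,z)\le2t$. So for
$t\le t_z(y)$ the set $A_z(t)$ has $D$-diameter at most $4t$, and lies within $D$-distance
$\delta_0m(x)$ of $x$. Now apply Lemma~\ref{lthin}.

Given a piece $S$, let $x$ be a vertex of $S$ maximizing $\psi$. There are four cases.

\begin{enumerate}
\item {\em Either $x$ is steep and $S\subset B(x,3)$, or $x$ is $J$-regular and
$D(\cdot,x)\le\delta m(x)$ on $S$.} Let $z$ minimize $m$ on $S$. Let $y$ maximize $t_z$ on
$S\setminus\{z\}$, and put $t=t_z(y)$. Note that $m(w)\le e^{|w-x|}m(x)$ for $w\in S$. So
$(z,y)$ is tight by (T1) or (T2), and $S\subset A_z(t)$. The set
$(B_z\cup B_y)\setminus A_z(t)$ then contains fewer than $k$ vertices, and has mass at
least $m(z)+t/2$. By (\ref{void}) and (\ref{tight}), this case has probability at most
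$C\eta$.

\item {\em $x$ is steep and $S\not\subset B(x,3)$.} By connectedness there is $y\in S$ with
$2<|y-x|\le3$. The vertices of $S$ in $B_x\cup B_y$ lie in
$B(x,4)\cap\{m\le e^4m(x)\}$, which has mass at most $m(x)/2$ by (\ref{shell}). The rest
of $B_x\cup B_y$ has mass at least $m(y)+m(x)/2$, and contains fewer than $k$ vertices.
By (\ref{steepint}), this case has probability at most
\[ C\int p(m(y))\int_{B(y,3)\cap\{\rm steep\}}p(m(x)/2)\,\nu(dx)\,\nu(dy)\le C\eta. \]

\item {\em $x$ is $J$-regular and $D(y,x)>\delta m(x)$ for some $y\in S$.} The set $U$ of
Lemma~\ref{lgap} contains fewer than $k$ vertices. Given $x$, there is a bounded number of
choices for $U$. Separating $z=x$ from $z\ne x$, we bound the probability by a constant
(depending on $\eta$) times
\[ \int_{\{\rm flat\}}p(m)p(cm)\,d\nu
+\int p(m(z))\int_{B(z,R)\cap\{\rm flat\}}p(cm(x))\,\nu(dx)\,\nu(dz). \]
Both terms tend to $0$ by Lemma~\ref{lflat}.

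\item {\em $x$ is $J$-exceptional.} Take $J_0$ from Lemma~\ref{leasy}. If $|x|>J_0$, then
$B_x\cap\{\psi>\psi(x)\}$ has mass at least $c\,m(x)$ and contains fewer than $k$ vertices.

If $|x|\le J_0$, choose $A\subset B_x$ of diameter at most $1/2$ with $\nu(A)\ge c\,m(x)$.
Fix an integer $N\ge2(J_0+1)$ and put $A_j=(1-j/N)A$ for $0\le j<N$. By (\ref{contr}),
$\nu(A_j)\ge N^{-d}\nu(A)$. Every point of $A_j$ is within distance $1$ of every point of
$A_{j+1}$, and $A_{N-1}\subset B(0,1/2)$. If each $A_j$ contained $k$ vertices other than
$x$, then by induction each would meet $S$, which is impossible. So some $A_j$ contains
fewer.

In both situations the probability given $x$ is at most $Ce^{-cm(x)}$. By
(\ref{flatint}), this case has probability $o(1)$.
\end{enumerate}

Finally let $z,y$ be low vertices with $|z-y|\le2$ and $m(z)\le m(y)$. Given their
positions, the probability that both are low is at most $Cp(m(z))p(t_z(y))$. By
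(\ref{flatint}), with probability tending to $1$ no low vertex is $J$-exceptional. If $y$
is steep, or is $J$-regular with $D(z,y)\le\delta m(y)$, then the pair is tight (take
$x=y$), and (\ref{tight}) applies. In the remaining case $y$ is flat and
$t_z(y)\ge D(z,y)/2\ge\delta m(y)/2$. The second limit in (\ref{flatint}) shows that the
expected number of such pairs is $o(1)$. \qed

\begin{prop}\label{ppois}
Assume (\ref{H}).
\begin{enumerate}
\item[(i)] If $\Lambda_{n,k}(r)\to\tau>0$, then $W_{n,k}(r)$ converges in distribution to
the Poisson law with mean $\tau$.
\item[(ii)] For every $\ep\in(0,1]$, $\Lambda_{n,k}((1+\ep)r)\to0$.
\end{enumerate}
\end{prop}

\pf (i) Write $W=W_{n,k}(r)$. Let $N_j$ count the ordered $j$-tuples of low vertices with
all mutual distances greater than $2$. The balls around such points $x_1,\ldots,x_j$ are
disjoint. If all $m(x_i)\le n^{1/4}$, the multinomial probability that all $j$ vertices
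are low is $(1+o(1))\prod_ip(m(x_i))$, uniformly. By (\ref{void}), the other tuples
contribute at most $Cnp(n^{1/4})\to0$ to $EN_j$. By (\ref{steepint}) with $\eta$
arbitrarily small, and (\ref{flatint}),
\[ \sup_z\int_{B(z,2)}p(m)\,d\nu\to0. \]
So the restriction on the distances can be dropped from the integral, and
$EN_j\to\tau^j$.

A set of diameter $1$ contains at most $k$ low vertices, so a ball of radius $2$ contains
at most $C$. Hence $N_j\ge(W-Cj)_+^j$, and every moment of $W$ is bounded. By
Proposition~\ref{pmain}, $N_j=W(W-1)\cdots(W-j+1)$ with probability tending to $1$. The
$j$th factorial moment of $W$ therefore converges to $\tau^j$, which proves (i).

(ii) We must bound $\int p(\nu(B(x,1+\ep)))\,\nu(dx)$. For fixed $a$, the flat points
contribute $o(1)$ by Lemmas~\ref{leasy}(i) and~\ref{lflat}. Partition $\R^d$ into cubes $Q$
of diameter $\sigma=\ep/4$. In each cube that has a steep point, choose one, $x_Q$. If
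$x\in Q$ and $w\in B(x_Q,2\sigma)$, then $B_w\subset B(x,1+\ep)$. By (\ref{steep}),
$\nu(Q)\le a^{-\sigma}\nu(B(x_Q,2\sigma))$. Thus
\[ \int_Qp(\nu(B(x,1+\ep)))\,\nu(dx)\le a^{-\sigma}\int_{B(x_Q,2\sigma)}p(m)\,d\nu. \]
These balls have bounded overlap, so the steep points contribute at most $Ca^{-\sigma}C_0$.
Let $n\to\infty$ and then $a\to\infty$. \qed

We now drop the standing assumption (\ref{H}) and show that it follows from (\ref{star}).
This is the only step at which different sample sizes are compared.

\begin{prop}\label{pboot}
If $s_n/r_n\to0$, then $\theta_n:=\gamma_n/r_n\to0$.
\end{prop}

\pf We claim that there are $\ep_0>0$ and $n_0$ with the following property. If
$n\ge n_0$, $\theta_n\le\ep_0$, and $n'=Kn$ is an integer with $9\le K\le81$, then
\begin{equation}
r_{n'}\ge\rho r_n,\qquad\mbox{where }\rho=(3K)^{-1/2}\in[1/16,1/2]. \label{step}
\end{equation}
If not, (\ref{step}) fails along a sequence of $n$ for which (\ref{H}) holds with $k=1$ and
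$r=r_n$. Take $a=10^4$. By (\ref{steep}) and Lemma~\ref{leasy}(ii),
$K\nu(B(x,\rho))\le m(x)$ at all steep points and all $J_0$-regular points. By
(\ref{flatint}),
\[ \Lambda_{n'}(\rho r_n)=K\int e^{-K\nu(B(x,\rho))}\,\nu(dx)\ge K(1/2-o(1))>1/2. \]
So (\ref{step}) holds after all, and the claim is proved.

Since $s_j$ is nonincreasing, $\gamma_{n'}\le\max(K^{-3/4}\gamma_n,s_n)$. Also
$\sqrt3K^{-1/4}\le1$. Under the hypotheses of the claim we therefore have
\begin{equation}
\theta_{n'}\le\max(\theta_n,\,16s_n/r_n). \label{ind}
\end{equation}

Because $f$ is bounded, $\Lambda_n(r)\ge n\exp(-Cnr^d)$, and so $r_n\ge cn^{-1/d}$. As
$d\ge2$, it follows that $n^{3/4}r_n\to\infty$. Thus for infinitely many $n$ we have
$j^{3/4}r_j\le n^{3/4}r_n$ for all $j\le n$. For those $n$ and any fixed $j_0$,
\[ \theta_n\le\frac{\max_{4\le j\le j_0}j^{3/4}s_j}{n^{3/4}r_n}+\sup_{j>j_0}\frac{s_j}{r_j}. \]
Hence $\liminf\theta_n=0$.

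Given $\ep\le\ep_0$, choose $n_*\ge n_0$ with $\theta_{n_*}\le\ep$ and $16s_n/r_n\le\ep$ for
all $n\ge n_*$. Apply (\ref{ind}) with $n=n_*$ when $9n_*\le n'\le81n_*$, and with
$n=\lfloor n'/9\rfloor$ when $n'>81n_*$. By induction, $\theta_{n'}\le\ep$ for all
$n'\ge9n_*$. \qed

\noindent{\bf Proof of Theorem~\ref{t2}.} Condition (e) implies (\ref{star}), and we use
only (\ref{star}). By Proposition~\ref{pboot}, $\gamma_n=o(r_n)$. We have
\begin{equation}
\Lambda_n(r_n/2)\to\infty. \label{half}
\end{equation}
For otherwise (\ref{H}) would hold along a subsequence with $k=1$ and $r=r_n/2$, and
Proposition~\ref{ppois}(ii) would contradict $\Lambda_n(r_n)=1/2$. Since
$\Lambda_{n,k}\ge\Lambda_n$, any sequence $r$ with $\Lambda_{n,k}(r)$ bounded has
$r\ge r_n/2$ eventually, and so satisfies (\ref{H}). Proposition~\ref{ppois}(i) gives the
Poisson limit.

Now let $r=r_{n,k}(\tau)$. By Proposition~\ref{ppois} and (\ref{void}),
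\begin{equation}
P[L_{n,k}\le r]\to e^{-\tau},\qquad P[L_{n,k}>(1+\ep)r]\to0\quad(\ep>0). \label{Llaw}
\end{equation}
Proposition~\ref{ppois}(ii) also shows that $r_{n,k}(\tau)/r_{n,k}(\tau')\to1$ for all
$\tau,\tau'>0$. Letting $\tau$ be large, we get $L_{n,k}/r_{n,k}(1)\to1$ in probability.
The first limit in (\ref{Llaw}), valid for every $\tau$, gives (\ref{gum}) with $L_{n,k}$
in place of $M_{n,k}$. It remains to prove (\ref{ML}).

Suppose that $r<L_{n,k}\le2r$ and that the conclusions of Proposition~\ref{pmain} hold for
$G=G(\cX_n,r)$. This has probability $1-e^{-\tau}-o(1)$. Let $G'=G(\cX_n,L_{n,k})$, and
suppose that deleting a set $Z$ of fewer than $k$ vertices disconnects $G'$. The vertices
in $B(0,r/2)$ are mutually adjacent, so some component $S$ of $G'-Z$ avoids that ball. The
set $S$ is a union of components of $G-Z$. As there is no piece, these are single
vertices, and they are low in $G$. Low vertices are more than $2r$ apart, so $S$ is a
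single vertex. Its degree in $G'$ is less than $k$, contrary to the definition of
$L_{n,k}$. Hence $M_{n,k}=L_{n,k}$ on this event. Letting $\tau\to\infty$ completes the
proof. \qed

For the converse we exhibit a separated pair of points at the edge of the sample. Suppose
(\ref{star}) fails, and pass to a subsequence on which $s_n\ge2cr_n$. Rescale by $r=r_n$,
so that $\int e^{-m}d\nu=1/2$. Choose $v$ for which the difference in (\ref{sn}) is at
least $cr_n$. Let $H_0$ be the closed half-space of mass $1$ in the direction $v$, and
$H_t$ its closed $t$-neighborhood. Log-concavity of the tail gives
$\nu(H_t)\le2^{1+t/c}$. Since $\int_{H_0}e^{-m}d\nu\le1/2$, there is $x=x_n\in H_0$ with
\begin{equation}
m(x)\ge\log2,\qquad \nu(B(x,R))\le\nu(H_R)\le2^{1+R/c}\quad\mbox{for all }R>0. \label{sparse}
\end{equation}

\begin{prop}\label{pnec}
Along this subsequence, each of the events $\{L_n\le2r_n,\ M_n\ge3r_n\}$ and
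$\{L_n\ge3r_n\}$ has probability bounded away from $0$.
\end{prop}

\pf The normalized restriction of $\nu$ to $H_5$ is log-concave. By (\ref{sparse}) it gives
probability at least $c$ to $B_x$. A log-concave density on the line with variance
$\sigma^2$ is bounded by $1/\sigma$ (Lov\'asz and Vempala (2007), Lemma 5.5). So the
coordinates of this law have bounded variances. By Chebyshev's inequality their means are
within bounded distance of $x$, and $\nu(H_5\setminus B(x,R))\le1/8$ for a fixed $R$.

Let $\Sigma=H_5\setminus H_4$. Partition $\Sigma\cap B(x,R)$ into a bounded number $N$ of
sets of diameter at most $1$. Let $Q_i$ be those of mass at least $1/(8N)$, and $Q$ their
union. Then $\nu(\Sigma\setminus Q)\le1/4$.

First consider a Poisson process $\cP_n$ with mean measure $\nu$, and the events
\begin{quote}
$E_1$: no point outside $H_5$ is isolated, and $\Sigma\setminus Q$ is empty;\\
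$E_2$: every $Q_i$ contains at least two points.
\end{quote}
The mean number of isolated points is $1/2$, so $P[E_1]\ge1/4$. Also $P[E_2]\ge c$. Both
events are determined by the points outside $H_4$. Both are increasing in the points of
$Q$, and $E_2$ depends on nothing else. Condition on the points outside $Q$ and apply the
Harris inequality, by which increasing events of a Poisson process are positively
correlated (Last and Penrose (2018), Theorem 20.4). This gives $P[E_1\cap E_2]\ge c$.

Independently of $E_1\cap E_2$, and by (\ref{sparse}) with probability at least $c$, the
half-space $H_4$ contains exactly two points and both lie in $B_x\subset H_1$. Then every
point has another within distance $2$, while these two are at distance at least $3$ from
all the rest. Likewise, with probability at least $c$, $H_4$ contains exactly one point
and it lies in $B_x$. That point is at distance at least $3$ from all others.

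To transfer this to $\cX_n$, let $\cP_n$ consist of an independent Poisson number of the
$X_i$, and put $n_\pm=n\pm\lceil n^{2/3}\rceil$. With probability tending to $1$,
$\cX_{n_-}\subset\cP_n\subset\cX_{n_+}$, and no point of $\cX_{n_+}\setminus\cX_{n_-}$ lies
in $H_5$. A point isolated in exactly one of $\cX_n$ and $\cP_n$ then has no neighbor in
$\cX_{n_-}$. It also belongs to, or has a neighbor in, $\cX_{n_+}\setminus\cX_{n_-}$. The
expected number of such points is at most
\[ Cn^{-1/3}\int(1+m)\,e^{-(n_-/n)m}\,d\nu=O(n^{-1/3}\log n), \]
as one sees by splitting the integral at $m=3\log n$. So with probability tending to $1$
the two samples agree on $H_5$ and have the same isolated points. The events above depend
on nothing more. \qed

\noindent{\bf Proof of Theorem~\ref{t1}.} Under (\ref{star}), the proof of
Theorem~\ref{t2} gives (a) and $L_n/r_n\to1$ in probability. Hence (b), (c) and (d) hold,
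and (e) follows from (\ref{half}). Conversely, (e) implies (\ref{star}). If (\ref{star})
fails, then Proposition~\ref{pnec} contradicts each of (a), (b), (c) and (d). \qed

\noindent{\bf Proof of Theorem~\ref{t3}.} Let $\Lambda_{n,k}(r)\to\tau>0$. On $\Omega$ we have
$c\min(r,1)^d\le I(x,r)\le Cr^d$, so $r\to0$ and $nr^d\to\infty$. Fix an integer
$N\ge{\rm vol}(\Omega)\max f$. Let $\nu$ be the rescaled mean measure of $Nn$ {\em uniform}
points in $\Omega$, and $\tilde\nu$ that of the actual sample. Then $\tilde\nu=h\nu$, where
$c\le h\le1$ on the support. Moreover $h$ varies there by a factor $1+o(1)$ over bounded
distances, uniformly.

We check (\ref{H}) for $\nu$. Writing $\tilde m(x)=\tilde\nu(B_x)$, we have
$\int p(m)\,d\nu\le c^{-1}\int p(\tilde m)\,d\tilde\nu$, which is bounded. A cap of $\Omega$
of small depth $t$ contains a homothetic copy of $\Omega$ with ratio $t/{\rm diam}\,\Omega$.
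So for the uniform law $s_j\le Cj^{-1/d}$, and $\gamma_{Nn}\le Cn^{-1/d}=o(r)$. Thus
Lemmas~\ref{llim}--\ref{lgap} hold for $\nu$. By convexity, every point of the support is
flat when $a\ge2^d$, so there are no steep vertices.

Continue to define $\psi$, and the flat, regular and exceptional points, by means of $\nu$.
Measure all other masses with $\tilde\nu$. Lemmas~\ref{lflat} and~\ref{lthin}, the first
inequality of Lemma~\ref{leasy}(i), and the bound on $\nu(A_j)$ in Case 4 survive with
other constants, because $c\nu\le\tilde\nu\le\nu$. The second inequality of
Lemma~\ref{leasy}(i) and the inequality of Lemma~\ref{lgap} compare masses within a bounded
distance of $x$. Those masses are $O(m(x))$, and $h$ is asymptotically constant there, so
these inequalities survive with a smaller $c$. Nothing else about the geometry is used for
flat points in Propositions~\ref{pmain} and~\ref{ppois}, which therefore hold for the
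actual sample. The proof of Theorem~\ref{t2}, from (\ref{Llaw}) onwards, now applies. \qed

\noindent{\bf Proof of Theorem~\ref{t4}.} (i) Suppose (\ref{star}) fails, and take $x$ as in
(\ref{sparse}). The proof of (\ref{m0}) used only the boundedness of $\Lambda_n(r)$. So
(\ref{m0}) and (\ref{sparse}) give $t:=\|x\|_\Omega\to\infty$. Write
$g(w)=\Phi(\|w\|_\Omega)$ with $\Phi$ nonincreasing, and let $b$ be a Lipschitz constant of
the gauge. From $m(x)\ge\log2$ we get $\Phi(t-b)\ge c$.

The point $(1-4b/t)x$ is at bounded distance from $x$, and $g\ge\Phi(t-3b)$ on the unit ball
around it. By (\ref{sparse}), $\Phi(t-3b)\le C$. Hence $g\ge c$ and $m\le C$ on the shell
$\{t-2b\le\|w\|_\Omega\le t-b\}$, whose volume is at least $ct^{d-1}$. This gives
$\int e^{-m}d\nu\to\infty$, a contradiction.

(ii) Suppose $\alpha_1=1$ and $\beta:=\min_{i\ge2}\alpha_i-1>0$. The first coordinate shows
that $s_n\ge\log2$. Write $x=(x_1,y)$. Move $x_1$ by at most $1$, and move each coordinate
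of $y$ in the direction of $0$ by an amount in $[1/(2d),1/d]$. Integrating over these
displacements gives
\[ I(x,2)\ge f(x)\,\omega(y),\qquad \omega(y)=c\exp(c|y|^\beta). \]
For fixed $y$, $f$ is proportional to $e^{-|x_1|}$, so
$\int nf\,e^{-nf\omega}\,dx_1\le2/\omega(y)$. Therefore
$\Lambda_n(3s_n)\le\Lambda_n(2)\le2\int dy/\omega(y)<\infty$, and (e) fails.

In the remaining cases let $\alpha=\alpha_1=\min_i\alpha_i$ and
$\sigma=(\log n)^{1/\alpha-1}$. We have $q_v(1/2)=0$ and $q_v(2/n)\le C(\log n)^{1/\alpha}$
for all $v$. Concavity of $y\mapsto q_v(e^{-y})$ then gives $s_n\le C\sigma$. Put
\[ E=\{x:1\le n\sigma^df(x)\le e,\ \mbox{ and }|x_i|\le1\mbox{ whenever }\alpha_i>\alpha\}. \]
Fix $K$. Within distance $K\sigma$ of $E$, the gradient of $\log f$ is $O(1/\sigma)$. So
$nI(x,K\sigma)$ is bounded on $E$, and $\Lambda_n(K\sigma)\ge c\,\sigma^{-d}\,{\rm vol}(E)$.
If $\alpha>1$, then $\sigma\to0$, and taking sections in the direction of $x_1$ gives
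${\rm vol}(E)\ge c\sigma$. If at least two exponents equal $1$, then $\sigma=1$ and
${\rm vol}(E)\ge c\log n$. In both cases $\Lambda_n(K\sigma)\to\infty$, which gives (e).

(iii) The sum of the two coordinates of $X_1$ is less than $t$ with probability $t^3/3$, for
$t\le1$. So $s_n\ge cn^{-1/3}$. Contracting the square towards $x$ shows that
$I(x,r)\ge cr^2f(x)$ for $r\le1$. Hence
\[ \Lambda_n(n^{-1/3})\le n\int_0^\infty t^2\exp(-cn^{1/3}t)\,dt\le C, \]
and (e) fails. \qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Borell, C. (1975). Convex set functions in $d$-space. {\em Period. Math. Hungar.} 6, 111--136.
\item de Kergorlay, H.-L. (2021). Which sampling densities are suitable for spectral clustering on unbounded domains? arXiv:2104.02147.
\item Gupta, B. and Iyer, S. K. (2010). Criticality of the exponential rate of decay for the largest nearest-neighbor link in random geometric graphs. {\em Adv. Appl. Probab.} 42, 631--658.
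\item Hsing, T. and Rootz\'en, H. (2005). Extremes on trees. {\em Ann. Probab.} 33, 413--444.
\item Last, G. and Penrose, M. D. (2018). {\em Lectures on the Poisson Process.} Cambridge University Press.
\item Lov\'asz, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. {\em Random Structures Algorithms} 30, 307--358.
\item Penrose, M. D. (1997). The longest edge of the random minimal spanning tree. {\em Ann. Appl. Probab.} 7, 340--361.
\item Penrose, M. D. (1998). Extremes for the minimal spanning tree on normally distributed points. {\em Adv. Appl. Probab.} 30, 628--639.
\item Penrose, M. D. (1999). On $k$-connectivity for a geometric random graph. {\em Random Structures Algorithms} 15, 145--164.
\item Penrose, M. D. (2003). {\em Random Geometric Graphs.} Oxford University Press.
\item Penrose, M. D. and Yang, X. (2025). Fluctuations of the connectivity threshold and largest nearest-neighbour link. {\em Ann. Appl. Probab.} 35, 3906--3941.
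\item Penrose, M. D., Yang, X. and Higgs, F. (2024). Largest nearest-neighbour link and connectivity threshold in a polytopal random sample. {\em J. Appl. Comput. Topol.} 8, 1723--1750.
\item Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. {\em Acta Sci. Math. (Szeged)} 34, 335--343.
\end{list}
\end{document}
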